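\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ten}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\co}[1]{\langle #1\rangle}

\begin{document}

\title{Formality of Kapranov's brackets via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
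We give a short proof of Bandiera's theorem that the pre-Lie exponential
linearizes Kapranov's $L_\infty$ structure on the Dolbeault complex of a
K\"ahler manifold. If the antiholomorphic derivatives $w$ of a K\"ahler potential
are used as coordinates, the brackets are the Taylor coefficients of $-\debar w$,
and the theorem reduces to Taylor's formula and the Leibniz rule. The same formula
gives the explicit isomorphism between the structures defined by two K\"ahler metrics.
\end{abstract}

\maketitle

\section{Introduction}

In his work on Rozansky-Witten invariants, Kapranov \cite{Ka} found that the
curvature of a K\"ahler manifold $X$ and its iterated covariant derivatives are
the higher brackets of an $L_\infty$ structure on the shifted Dolbeault complex
$\sA^{0,\ast}(T_X)[-1]$. Bandiera \cite[Th.~4.2]{Ban} proved that this structure
is homotopy abelian over $\C$, in a precise form: it is the conjugate of $\debar$
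by the coalgebra automorphism $E$ which polarizes the pre-Lie exponential
\[ a\mapsto a+\tfrac12\nabla_aa+\tfrac16\nabla_a\nabla_aa+\cdots. \]
He also wrote down an $\sA^{0,\ast}_X$-multilinear isomorphism between the
structures defined by two metrics \cite[Prop.~4.3]{Ban}. The purpose of this note
is to prove both statements, with the same formulas, by elementary calculus.

The proof in \cite{Ban} compares two Poincar\'e-Birkhoff-Witt isomorphisms for the
enveloping algebra of the Kodaira-Spencer algebra, derives a recursion for the
conjugate of $\debar$, and matches it inductively with Kapranov's recursion.
A second route goes through the splitting criterion for homotopy abelianity
\cite{Split}. This criterion was extended to dg base rings by Bandiera, Seol,
Sti\'enon and Xu \cite{BSSX}, who also prove homotopy abelianity for arbitrary
complex manifolds and Lie pairs. Its most direct proof known to us is due to Seol
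and Wang \cite[Th.~1.4, Rem.~1.6]{SW}. To obtain $E$ by this route, one checks that
the coderivations $\alpha\odot-+\nabla_\alpha$ form a splitting, by computing their
commutators with Kapranov's coderivation, and then builds the isomorphism from their
symmetrized products. The symmetry of the brackets is an input, and the comparison of
two metrics is a separate matter. These methods reach beyond K\"ahler geometry, to
which the present note is confined.

Our proof uses no enveloping algebra, pre-Lie identity, commutator of coderivations
or linearization criterion. Instead, we solve Kapranov's recursion in closed form.
Let $K$ be a local K\"ahler potential and $w^j=\de K/\de\bar z^j$. In
Section~\ref{sec:taylor} we see that the $w^j$ behave as affine coordinates for
$\nabla$, so that the pre-Lie exponential of $a$ is the displacement
$y=e^{\de_a}w-w$, where $\de_a$ is differentiation along $a$. In
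Section~\ref{sec:kapranov} we see that the generating function of Kapranov's brackets is
\[ q(y)=\debar y-\big(\xi(w+y)-\xi(w)\big),\qquad \xi=\debar w, \]
where $\xi(w+y)$ stands for a Taylor series. Taylor's formula says that
$\xi(w+y)=e^{\de_a}\xi$, whence $q(y)=[\debar,e^{\de_a}]w$. Expanded by the Leibniz
rule, this is Theorem~\ref{th:main}. Taylor's formula for the coordinates of a second
metric is Proposition~\ref{prop:metric}. The symmetry of the brackets and the
$L_\infty$ relations \cite[Prop.~2.5.6, Th.~2.6]{Ka} are obtained along the way.

The ingredients are classical. The functions $w^j$ underlie the canonical
coordinates of Bochner \cite{Bo}, cf.\ also \cite{BCOV} and \cite[Sec.~2.9]{Ka}.
Together with the dual commuting vector fields, they appear in Karabegov's work on
quantization \cite{Kar}. The description of the pre-Lie exponential as the
displacement of a flow can be found in \cite{AG} and \cite[Sec.~2]{Ch}, and the form of
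Taylor's formula that we need is a version of Gr\"obner's substitution rule for Lie
series \cite{Gr}. Yu \cite{Yu} used covariant Taylor expansions to reprove Kapranov's
description of the formal neighborhood of the diagonal, and Markl \cite{Ma} treated
Koszul's brackets as a linear vector field written in exponential coordinates.
Our contribution is to observe that, once the brackets are written in terms of
$\debar w$, these ingredients suffice for Bandiera's theorem.

\section{Preliminaries on $L_\infty[1]$ morphisms}\label{sec:prelim}

We fix the notation and recall the usual way of avoiding signs; a general reference is
\cite{Man}. Let $V$ be a graded vector space over $\C$, let
$SV=\bigoplus_{n\ge0}V^{\odot n}$ be its symmetric coalgebra and let $p:SV\to V$ be the
projection. A coalgebra morphism $F:SV\to SV$ with $F(1)=1$ is the same thing as the
sequence of its \emph{Taylor coefficients} $f_n=pF|_{V^{\odot n}}$, $n\ge1$, and it is
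invertible when $f_1$ is. Likewise, a coderivation $Q$ with $Q(1)=0$ is the same thing
as the sequence of the maps $q_n=pQ|_{V^{\odot n}}$, $n\geq1$. We identify a linear map
$d:V\to V$ with the coderivation whose only coefficient is $d$.

\begin{definition}
An \emph{$L_\infty[1]$ structure} on $V$ is a degree one coderivation $Q$ with $Q(1)=0$
and $Q^2=0$. It is \emph{abelian} if $q_n=0$ for $n\ge2$. An \emph{$L_\infty[1]$ morphism}
$(V,Q)\to(V,Q')$ is a coalgebra morphism $F$ as above with $Q'F=FQ$.
\end{definition}

Throughout, $B=\C\oplus\m$ is a finite dimensional graded commutative algebra with $\m$
a nilpotent ideal. Multilinear maps are extended $B$-multilinearly by the Koszul sign
rule. For $a\in(\m\ten V)^0$ we have the finite sums
\[ \exp_\odot a=\sum_{n\ge0}\frac{a^{\odot n}}{n!},\qquad
f(a)=\sum_{n\ge1}\frac{f_n(a,\ldots,a)}{n!},\qquad
q(a)=\sum_{n\ge1}\frac{q_n(a,\ldots,a)}{n!}, \]
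which satisfy $F(\exp_\odot a)=\exp_\odot f(a)$ and
$Q(\exp_\odot a)=q(a)\odot\exp_\odot a$. In particular, composing morphisms amounts to
composing the functions $f$. The next lemma is standard polarization, or the
``even rules'' principle of \cite{DM}.

\begin{lemma}\label{lem:polar}
A morphism $F$ is determined by the values $f(a)$, as $B$ and $a$ vary. If $F$ is
invertible and $d$, $Q$ have degree one, then $Q=FdF^{-1}$ provided that, for all $B$ and $a$,
\begin{equation}\label{eq:criterion}
q(f(a))=\sum_{n\ge1}\frac{1}{(n-1)!}f_n(da,a,\ldots,a).
\end{equation}
\end{lemma}

\begin{proof}
Given homogeneous $v_1,\ldots,v_n\in V$, take
$B=\C[t_1,\ldots,t_n]/(t_1^2,\ldots,t_n^2)$ with $|t_i|=-|v_i|$, and $a=\sum t_iv_i$.
The coefficient of $t_1\cdots t_n$ in $\exp_\odot a$ is $\pm v_1\odot\cdots\odot v_n$, so a
linear map on $SV$ is determined by its values on exponentials. This proves the first
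claim. The two sides of \eqref{eq:criterion} are the values of $pQF$ and $pFd$ on
$\exp_\odot a$. Thus \eqref{eq:criterion} gives $pQ=pFdF^{-1}$, and two coderivations with
the same coefficients are equal.
\end{proof}

\section{K\"ahler potentials and Taylor's formula}\label{sec:taylor}

Let $X$ be a complex manifold of dimension $m$ with a K\"ahler metric $h$. Write
$\nabla+\debar$ for the Chern connection on $T_X$, with $\nabla$ of type $(1,0)$, and put
\[ A=\sA^{0,\ast}_X,\qquad L=\sA^{0,\ast}(T_X). \]
Vector fields are always smooth and of type $(1,0)$. For $\alpha\in L$, let $\bi_\alpha$ be
the contraction with $\alpha$, and set $\de_\alpha=\bi_\alpha\de$ on $A$ and
$\nabla_\alpha=\bi_\alpha\nabla$ on $L$. In holomorphic coordinates, if
$\alpha=\sum_i\alpha^i\ten\de/\de z^i$, then
\[ \de_\alpha(\varphi_J\,d\bar z^J)=\sum_i\alpha^i\wedge\frac{\de\varphi_J}{\de z^i}\,d\bar z^J. \]
Hence $\de_\alpha$ is a derivation of $A$ of degree $|\alpha|$, it depends $A$-linearly on
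$\alpha$, and
\begin{equation}\label{eq:debar}
[\debar,\de_\alpha]=\de_{\debar\alpha}.
\end{equation}
For $\varphi\in A$ and $\beta\in L$, the usual rules for a connection read
\begin{equation}\label{eq:leibniz}
\nabla_{\varphi\alpha}\beta=\varphi\nabla_\alpha\beta,\qquad
\nabla_\alpha(\varphi\beta)=(\de_\alpha\varphi)\beta+(-1)^{|\alpha||\varphi|}\varphi\nabla_\alpha\beta.
\end{equation}

\begin{definition}\label{def:E}
Following \cite{Ban}, we denote by $E$ the automorphism of the coalgebra $SL$ with
Taylor coefficients $e_1=\id_L$ and
\begin{equation}\label{eq:E}
e_n(\alpha_1,\ldots,\alpha_n)=\frac1{n!}\sum_{\sigma\in S_n}\varepsilon(\sigma)\,
\nabla_{\alpha_{\sigma(1)}}\cdots\nabla_{\alpha_{\sigma(n-1)}}\alpha_{\sigma(n)},
\end{equation}
where $\varepsilon(\sigma)$ is the Koszul sign.
\end{definition}

All the multilinear maps in this note are differential operators in each argument, so
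identities between them can be checked locally. For local computations we replace $X$
by a coordinate chart carrying a K\"ahler potential $K$, so that
$h(\de/\de z^i,\de/\de z^j)=\de^2K/\de z^i\de\bar z^j$, and we put
\[ w=(w^1,\ldots,w^m),\qquad w^j=\frac{\de K}{\de\bar z^j}. \]
Then $\de_uw^j=h(u,\de/\de z^j)$ for every vector field $u$. As $h$ is nondegenerate, there
is a unique smooth frame $\theta_1,\ldots,\theta_m$ of $T_X$ such that the derivations
$D_i=\de_{\theta_i}$ satisfy $D_iw^j=\delta_i^j$. We write
\[ \co{\alpha}=\de_\alpha w\in A^{\oplus m} \]
for the components of $\alpha\in L$ in this frame: thus $\alpha=\sum_j\co{\alpha}^j\theta_j$
and $\de_\alpha=\sum_j\co{\alpha}^jD_j$.

\begin{lemma}\label{lem:frame}
The $D_i$ commute, $\nabla\theta_i=0$, and for all $\alpha,\beta\in L$
\begin{align}
\co{\nabla_\alpha\beta}&=\de_\alpha\co{\beta},\label{eq:nabla}\\
\co{\debar\beta}&=\debar\co{\beta}-(-1)^{|\beta|}\de_\beta\debar w.\label{eq:debarco}
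\end{align}
\end{lemma}

\begin{proof}
The vector field $[\theta_i,\theta_k]$ annihilates every $w^j$, so it vanishes. Since
$\de/\de z^j$ is holomorphic, compatibility with the metric gives
$h(\nabla_u\theta_i,\de/\de z^j)=\de_u\,h(\theta_i,\de/\de z^j)=\de_u\delta_i^j=0$.
Thus $\nabla\theta_i=0$, and \eqref{eq:nabla} follows from \eqref{eq:leibniz}. Finally,
\eqref{eq:debarco} is \eqref{eq:debar} applied to $w$.
\end{proof}

By \eqref{eq:nabla}, the components of $e_n$ are
\begin{equation}\label{eq:Eco}
\co{e_n(\alpha_1,\ldots,\alpha_n)}=\frac1{n!}\sum_{\sigma\in S_n}\varepsilon(\sigma)\,
\de_{\alpha_{\sigma(1)}}\cdots\de_{\alpha_{\sigma(n)}}w.
\end{equation}
For $a\in(\m\ten L)^0$, the operator $\de_a$ is a nilpotent derivation of degree zero of
$B\ten A$, so $e^{\de_a}$ is an algebra automorphism. By \eqref{eq:Eco},
\begin{equation}\label{eq:displacement}
\co{e(a)}=e^{\de_a}w-w.
\end{equation}
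Below, $I\in\mathbb{N}^m$ is a multi-index, with the usual meaning for $|I|$, $I!$, $y^I$
and $D^I$.

\begin{lemma}[Taylor's formula]\label{lem:taylor}
Let $a\in(\m\ten L)^0$ and $y=e^{\de_a}w-w$. Then, as operators on $B\ten A$,
\[ e^{\de_a}=\sum_I\frac{y^I}{I!}\,D^I. \]
\end{lemma}

\begin{proof}
Since $\de_a=\sum_j\co{a}^jD_j$ and the $D_j$ are commuting derivations, $e^{\de_a}$ is a
finite sum $\sum_Jc_JD^J$ with $c_J\in(B\ten A)^0$. Fix a point $x$, apply this operator
to the function $(w-w(x))^I$ and evaluate at $x$. Because $D_iw^j=\delta_i^j$, the result
is $I!\,c_I(x)$. Because $e^{\de_a}$ is multiplicative, it is also the value of
$(w+y-w(x))^I$ at $x$, which is $y(x)^I$.
\end{proof}

\section{Kapranov's brackets on a K\"ahler manifold}\label{sec:kapranov}

Kapranov's tensors $R_n\in\sA^{0,1}(\operatorname{Hom}(T_X^{\ten n},T_X))$, $n\geq2$, are
the curvature and its covariant derivatives \cite[Sec.~2.5]{Ka}. On vector fields,
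\begin{align*}
R_2(u,v)&=\bi_u(\nabla+\debar)^2v,\\
R_{n+1}(u,v_1,\ldots,v_n)&=\nabla_u\big(R_n(v_1,\ldots,v_n)\big)
-\sum_{k=1}^nR_n(v_1,\ldots,\nabla_uv_k,\ldots,v_n).
\end{align*}
His brackets on $L$ are $q_1=\debar$ and, for $n\ge2$, the graded $A$-multilinear
extensions of the $R_n$:
\[ q_n(\varphi_1v_1,\ldots,\varphi_nv_n)
=(-1)^{|\varphi_1|+\cdots+|\varphi_n|}\varphi_1\cdots\varphi_n\,R_n(v_1,\ldots,v_n),
\qquad\varphi_k\in A. \]

\begin{lemma}\label{lem:closed}
On a chart as in Section~\ref{sec:taylor},
\begin{equation}\label{eq:R}
\co{R_n(\theta_{i_1},\ldots,\theta_{i_n})}=-D_{i_1}\cdots D_{i_n}\debar w.
\end{equation}
In particular, the $q_n$ are graded symmetric. For $b\in(\m\ten L)^0$ with components
$y=\co{b}$, we have
\begin{equation}\label{eq:q}
\co{q(b)}=\debar y-\sum_{|I|\ge1}\frac{y^I}{I!}\,D^I\debar w.
\end{equation}
\end{lemma}

\begin{proof}
The $\theta_i$ are $\nabla$-parallel, so $(\nabla+\debar)^2\theta_i=\nabla\debar\theta_i$
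and the definition of $R_n$ becomes
\[ R_n(\theta_{i_1},\ldots,\theta_{i_n})
=\nabla_{\theta_{i_1}}\cdots\nabla_{\theta_{i_{n-1}}}\debar\theta_{i_n}. \]
As $\co{\debar\theta_i}=-D_i\debar w$ by \eqref{eq:debarco}, formula \eqref{eq:R} follows
from \eqref{eq:nabla}. It is symmetric because the $D_i$ commute. Now $b=\sum y^j\theta_j$
with the $y^j$ of degree zero. Hence \eqref{eq:R} and multilinearity show that
$q_n(b,\ldots,b)/n!$ contributes the terms of \eqref{eq:q} with $|I|=n\ge2$. The remaining
terms are $\co{\debar b}$, by \eqref{eq:debarco}.
\end{proof}

Let $Q$ be the coderivation of $SL$ with Taylor coefficients $q_n$. It is denoted by
$\debar+\Psi(R)$ in \cite{Ban}.

\begin{theorem}[Bandiera]\label{th:main}
On any K\"ahler manifold, $Q=E\debar E^{-1}$. Consequently $Q^2=0$, and the maps
\eqref{eq:E} define an $L_\infty[1]$ isomorphism
\[ E:(\sA^{0,\ast}(T_X),\debar)\longrightarrow(\sA^{0,\ast}(T_X),Q) \]
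from the Dolbeault complex, with its abelian structure, to Kapranov's algebra.
\end{theorem}

\begin{proof}
We check \eqref{eq:criterion} on a chart. Let $a\in(\m\ten L)^0$. By
\eqref{eq:displacement}, the components of $e(a)$ are $y=e^{\de_a}w-w$. Therefore
\begin{align*}
\co{q(e(a))}
&=\debar\big(e^{\de_a}w-w\big)-\big(e^{\de_a}-1\big)\debar w
&&\text{by \eqref{eq:q} and Lemma \ref{lem:taylor}}\\
&=[\debar,e^{\de_a}]\,w\\
&=\sum_{n\ge1}\frac1{n!}\sum_{k+l=n-1}\de_a^{\,k}\,\de_{\debar a}\,\de_a^{\,l}\,w
&&\text{by \eqref{eq:debar}}\\
&=\sum_{n\ge1}\frac1{(n-1)!}\co{e_n(\debar a,a,\ldots,a)}
&&\text{by \eqref{eq:Eco}.}\qedhere
\end{align*}
\end{proof}

\begin{remark}
In \cite{Ban} the theorem is phrased as $\sK(\debar)=\debar+\Psi(R)$. There $\sK(\debar)$
is by definition the conjugate of $\debar$ by the exponential automorphism, and
$C^\ast(\Delta_1,\de\Delta_1;L,\debar)_{p\text{-}Lie}$ is the name of the corresponding
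$L_\infty$ algebra. That automorphism is introduced as the map
\[ \alpha_1\odot\cdots\odot\alpha_n\mapsto\frac1{n!}\sum_{\sigma\in S_n}\varepsilon(\sigma)\,
s(\alpha_{\sigma(1)})\cdots s(\alpha_{\sigma(n)})(1), \]
where $s(\alpha)$ is the coderivation $\alpha\odot-+\nabla_\alpha$. Since
$s(\alpha)(1)=\alpha$ and $p\,s(\alpha)=\nabla_\alpha\,p$ on $\bigoplus_{n\geq1}L^{\odot n}$,
its Taylor coefficients are \eqref{eq:E}. So it is our $E$, and the two statements agree.
\end{remark}

We conclude with the dependence on the metric. Primes refer to a second K\"ahler metric
on $X$.

\begin{proposition}[Bandiera]\label{prop:metric}
The $L_\infty[1]$ isomorphism $G=E'E^{-1}:(L,Q)\to(L,Q')$ has $A$-multilinear Taylor
coefficients. They are given by $g_1=\id_L$ and
\begin{multline}\label{eq:G}
g_{n+1}(\alpha,\beta_1,\ldots,\beta_n)=\nabla'_\alpha\big(g_n(\beta_1,\ldots,\beta_n)\big)\\
-\sum_{k=1}^n(-1)^{|\alpha|(|\beta_1|+\cdots+|\beta_{k-1}|)}
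g_n(\beta_1,\ldots,\nabla_\alpha\beta_k,\ldots,\beta_n).
\end{multline}
\end{proposition}

\begin{proof}
We have $Q'G=GQ$ by Theorem~\ref{th:main}. The $g_n$ are finite sums of compositions of the
$e_k$ and $e'_k$, so they may be computed on a chart where both metrics have a potential.
There, let $\widetilde G$ be the morphism whose coefficients are the graded symmetric
$A$-multilinear maps defined by
\[ \co{\widetilde g_n(\theta_{i_1},\ldots,\theta_{i_n})}'=D_{i_1}\cdots D_{i_n}w'. \]
With $y=\co{e(a)}$, Lemma~\ref{lem:taylor} and \eqref{eq:displacement} give
\[ \co{\widetilde g(e(a))}'=\sum_{|I|\ge1}\frac{y^I}{I!}D^Iw'=e^{\de_a}w'-w'=\co{e'(a)}'. \]
By Lemma~\ref{lem:polar}, $\widetilde GE=E'$. Thus $G=\widetilde G$, and the $g_n$ are
$A$-multilinear. By \eqref{eq:leibniz} the right hand side of \eqref{eq:G} is then
$A$-multilinear too, since the terms in which $\de_\alpha$ hits a coefficient cancel. It
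therefore suffices to check \eqref{eq:G} on the $\theta_i$. In that case the sum over $k$
vanishes, and what is left is \eqref{eq:nabla} for the second metric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A. A. Agrachev, R. V. Gamkrelidze, \emph{Chronological algebras and
nonstationary vector fields}, J. Soviet Math. \textbf{17} (1981), 1650-1675.

\bibitem{Ban} R. Bandiera, \emph{Formality of Kapranov's brackets in K\"ahler geometry via
pre-Lie deformation theory}, Int. Math. Res. Not. (2016), no. 21, 6626-6655;
\texttt{arXiv:1307.8066}.

\bibitem{Split} R. Bandiera, \emph{Homotopy abelian $L_\infty$ algebras and splitting
property}, Rend. Mat. Appl. (7) \textbf{37} (2016), 105-122.

\bibitem{BSSX} R. Bandiera, S. Seol, M. Sti\'enon, P. Xu, \emph{Kapranov $L_\infty[1]$
algebras}; \texttt{arXiv:2509.26341}.

\bibitem{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, \emph{Kodaira-Spencer theory
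of gravity and exact results for quantum string amplitudes}, Comm. Math. Phys.
\textbf{165} (1994), 311-427.

\bibitem{Bo} S. Bochner, \emph{Curvature in Hermitian metric}, Bull. Amer. Math. Soc.
\textbf{53} (1947), 179-195.

\bibitem{Ch} F. Chapoton, \emph{Rooted trees and an exponential-like series};
\texttt{arXiv:math/0209104}.

\bibitem{DM} P. Deligne, J. W. Morgan, \emph{Notes on supersymmetry (following Joseph
Bernstein)}, in \emph{Quantum fields and strings: a course for mathematicians}, Vol. 1,
Amer. Math. Soc. (1999), 41-97.

\bibitem{Gr} W. Gr\"obner, \emph{Die Lie-Reihen und ihre Anwendungen}, Deutscher Verlag der
Wissenschaften, Berlin (1960).

\bibitem{Ka} M. Kapranov, \emph{Rozansky-Witten invariants via Atiyah classes}, Compositio
Math. \textbf{115} (1999), 71-113; \texttt{arXiv:alg-geom/9704009}.

\bibitem{Kar} A. V. Karabegov, \emph{Deformation quantizations with separation of variables
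on a K\"ahler manifold}, Comm. Math. Phys. \textbf{180} (1996), 745-755.

\bibitem{Man} M. Manetti, \emph{Lie methods in deformation theory}, Springer Monographs in
Mathematics, Springer (2022).

\bibitem{Ma} M. Markl, \emph{Higher braces via formal (non)commutative geometry};
\texttt{arXiv:1411.6964}.

\bibitem{SW} S. Seol, K. Wang, \emph{Linearisation, splitting property and homotopy
algebras}; \texttt{arXiv:2608.05875}.

\bibitem{Yu} S. Yu, \emph{The Dolbeault dga of the formal neighborhood of the diagonal},
J. Noncommut. Geom. \textbf{9} (2015), 161-184; \texttt{arXiv:1211.1567}.

\end{thebibliography}
\end{document}
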